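# Cavitation behind fast ejecta in the cubic-quintic superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an explosion can open a macroscopic bubble in the three-dimensional cubic-quintic superfluid, where this was known only from simulations. The explosion is a dense, rapidly expanding cloud superposed on the uniform liquid. For large amplitude the cloud escapes as an explicit wave of wave number $r/t$ and leaves an explicit phase imprint on the liquid. The imprint opens a bubble whose density can be made arbitrarily small, and whose radius and lifetime can be made arbitrarily large. Cavitation is controlled by the ratio of the cloud's enthalpy to its speed, rather than by its energy.

## I. Introduction

The cubic-quintic Schrödinger equation is a simple model of a superfluid with a liquid and a gas phase [1]. To explain rebound bubbles in helium, Josserand [2] simulated explosions in this model and found that a strong enough one leaves a bubble at its centre. He also proposed an approximate self-similar description of the early stage, before the bubble appears. The nucleation itself was not derived.

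Later work treats cavitation by interference in the same equation [3], and blast waves and radial dam breaks in related condensate models [4,5], by experiment, simulation and modulation theory. The rigorous theory includes global existence [6] and scattering of small disturbances [7]. We know of no proof that an explosion creates a bubble.

We give such a proof for explosions in homologous expansion, where the velocity is proportional to the distance from the centre. The phase is then parabolic, as in the early stage observed in [2]. Our data differ from those of [2] in two ways: the cloud starts with a large velocity, and its profile vanishes near the centre. The explosion started from rest is not covered.

The mechanism is cross-phase modulation, which is classical in optics. We justify it by weakly nonlinear geometric optics, for which the closest reference is [8]. Here, however, the amplitude is unbounded, the phase is curved, and the background must be followed long after the wave has left. We then analyse the bubble with the modulated energy method of Brenier [9], applied to the Gross–Pitaevskii equation by Lin and Zhang [10].

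## II. The model

With the liquid density set to one, the equation of [2] in $\mathbb R^3$ is
$$i\partial_t\psi+\tfrac12\Delta\psi=N(\psi),\qquad N(\psi)=(|\psi|^2-1)(|\psi|^2-b)\psi. \tag{1}$$
Here $b=2\rho_c-1$, where $\rho_c$ is the spinodal density. We assume $0<b<1/3$, so that the liquid is the stable phase. The simulations of [2] use $b=1/5$.

Put $\rho=|\psi|^2$ and $j=\operatorname{Im}(\bar\psi\nabla\psi)$. The conserved energy is
$$E=\int\tfrac12|\nabla\psi|^2+G(\rho),\qquad G=\tfrac13(\rho-1)^2\Big(\rho+\frac{1-3b}2\Big).$$
With the excess pressure $p=\rho G'-G$, the local conservation laws are
$$\partial_t\rho+\nabla\cdot j=0,\qquad \partial_tj_k+\partial_l\operatorname{Re}(\partial_k\psi\,\partial_l\bar\psi)+\partial_kp=\tfrac14\partial_k\Delta\rho. \tag{2}$$
Since $b<1/3$,
$$(\rho-1)^2\le CG,\qquad |p|\le C(G+G^{1/2}). \tag{3}$$

We use two published results.

1. The endpoint Strichartz estimate [11], combined with $\|z\|_\infty^2\le C\|z\|_6\|\nabla z\|_6$, shows that solutions of $i\partial_tz+\frac12\Delta z=F$ obey
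$$\|z\|_{L^4_tL^\infty_x}\le C\big(\|\nabla z(0)\|_2+\|\nabla F\|_{L^1_tL^2_x}\big). \tag{4}$$
2. Data in $1+H^1$ give a unique global solution of (1), with $\nabla\psi\in L^\infty_tL^2_x\cap L^2_tL^6_x$ on bounded time intervals [6].

In particular $\psi-1\in L^4_tL^\infty_x$ locally in time, so Gronwall's inequality propagates every $H^k$ norm of $\psi-1$. All solutions below are therefore smooth and global.

## III. The explosion

A *profile* is a real function $\varphi\in C_c^\infty(\mathbb R^3\setminus\{0\})$. We take
$$\psi(x,0)=1+\delta\,\varphi(x/\sigma)\,e^{iK|x|^2/2}. \tag{5}$$
The cloud has size $\sigma$, speed of order $K\sigma$ and enthalpy of order $\delta^4$. We let $\delta\to\infty$ at fixed $\sigma$ and fixed
$$V=\frac{\delta^4}{K\sigma}.$$
Initially there is no bubble: the mean density on any fixed ball is at least $1-o(1)$.

Write $q(x)=(V\sigma)^{1/4}\varphi(x/\sigma)$, so that the amplitude in (5) is $K^{1/4}q$. Set
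$$\lambda=1+Kt,\qquad y=x/\lambda,\qquad S=\frac{K|x|^2}{2\lambda},$$
$$a=K^{1/4}\lambda^{-3/2}q(y)\exp\Big[-i(1-b)t-\tfrac i5(1-\lambda^{-5})q^4(y)\Big].$$
The *imprint* is
$$\Phi=3\int_0^\infty|a|^4dt=I[q^4],\qquad\text{where}\quad I[g](x)=3\int_1^\infty g(x/\ell)\,\ell^{-6}d\ell .$$
It does not depend on $K$. It vanishes near the origin and is homogeneous of degree $-5$ at large distance.

Let $W$ be the solution of (1) with $W(0)=e^{-i\Phi}$. Put
$$\Theta=\lambda^{-5}\Phi(y),\qquad w=We^{i\Theta},\qquad \|z\|_K=\|z\|_2+K^{-1}\|\nabla z\|_2 .$$

**Theorem 1.** *For every profile and all $V,\sigma,T>0$, there is a constant $C$ such that, for large $K$,*
$$\sup_{0\le t\le T}\|\psi-w-ae^{iS}\|_K\le CK^{-1/8}.$$

Both $a$ and $\Theta$ vanish for $|x|<c\lambda$, for some $c>0$. Hence $\psi\to W$ in $L^2$ of any ball, uniformly for $0<t_0\le t\le T$. The explosion acts on the liquid as an instantaneous kick of velocity $-\nabla\Phi$.

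The emitted wave has local wave number $|\nabla S|=Kr/(1+Kt)$, which approaches $r/t$. It carries asymptotically all of the energy, which is of order $\delta^{10}$. The energy of $W$ is independent of $\delta$.

**Theorem 2.**

*(a) For every $\eta>0$ there are a radial profile and a number $V_0$ with the following property. If $V\ge V_0$, $\sigma\ge1$, and $\delta$ is large enough depending on $V$ and $\sigma$, then*
$$\text{the mean of }|\psi|^2\text{ over }\{|x|\le\tfrac25Vt\}\text{ is at most }\eta\quad\text{for }1\le Vt/\sigma\le2 .$$

*(b) Let $\varphi$ be the profile $\operatorname{sech}|x|$ of [2], cut off smoothly in a sufficiently small central ball and sufficiently far out. There are $\theta,V_0>0$ such that, under the same conditions, the mean of $|\psi|^2$ over $\{|x|\le\theta\sigma\}$ is below $1/19$ for $1\le Vt/\sigma\le3/2$.*

*(c) For every profile, all $V,\sigma,t>0$ and every ball $B$,*
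$$\limsup_{\delta\to\infty}\big|\{x\in B:|\psi(x,t)|^2\le\tfrac12\}\big|\le C(b)\,\|\nabla\varphi^4\|_2^2\,V^2\sigma^3 .$$

Since $\sigma$ is free, the radius and lifetime in (a) are as large as we wish. The density in (b) is well below the value $0.2$ used in [2] to locate a bubble. By (c), small $V$ gives no bubble comparable to the cloud, although the energy tends to infinity.

## IV. Decomposition into ejecta and liquid

This section proves Theorem 1. We fix $q$ and $T$. All constants are uniform in $K\ge2$ and $0\le t\le T$.

### A. Orders of magnitude

Put
$$\nu=K/\lambda,\qquad \alpha=K^{1/4}\lambda^{-3/2},\qquad \mu=1+\alpha^4 .$$
Then $\int_0^T\mu\,dt\le T+1$ and $\int_0^T\nu\,dt=\log(1+KT)$.

Let $Z$ denote any product, possibly empty, of the operators $\langle x\rangle\partial_j$ and $\nu^{-1}\partial_t=\lambda\partial_\lambda$. We write

- $h\in\mathcal M$ if $\|Zh\|_\infty\le C_Z$ for all $Z$;
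- $u\in\mathcal B^m$ if $\|Zu\|_2\le C_ZK^{-m}$ for all $Z$;
- $u\in\mathcal B_*^m$ if, in addition, $u$ is supported in a *shell* $c\lambda\le|x|\le C\lambda$.

The following rules come from the definitions and Sobolev's inequality.

1. $\mathcal M\mathcal B^m\subset\mathcal B^m$ and $\mathcal B^m\subset K^{-m}\mathcal M$.
2. The functions $t$, $\nu^{-1}$, $\nu/K$ and $\mu/\nu$ lie in $\mathcal M$. Also $\alpha^k\in K^{k/4-1}\nu\mathcal M$ for $k\ge1$.
3. On a shell, $\langle x\rangle\simeq\lambda$. Thus smooth functions of $y$ preserve $\mathcal B_*^m$, and $\Delta\mathcal B_*^m\subset\nu\mathcal B_*^{m+1}$.

In particular $a\in\alpha\mathcal M\cap\mathcal B_*^{-1/4}$.

A *term of class* $\mathcal C$ is a function $u\,e^{ik(t)|x|^2/2}$ with $u\in\mathcal C$ and $k\in\nu\mathcal M$, where $u$ is supported in a shell unless $k=0$. A term of class $\mathcal B^m$ has $\|\cdot\|_K\le CK^{-m}$.

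With $D_k=\partial_t+kx\cdot\nabla+\frac32k$, we have
$$\big(i\partial_t+\tfrac12\Delta\big)\big(ue^{ik|x|^2/2}\big)=e^{ik|x|^2/2}\Big[-\tfrac12(\dot k+k^2)|x|^2u+iD_ku+\tfrac12\Delta u\Big]. \tag{6}$$
The operator $D_k$ maps $\mathcal B^m_*$ into $\nu\mathcal B^m_*$. The phase $nS$ has $k=n\nu$, for which $\dot k+k^2=n(n-1)\nu^2$. So only $n=0$ and $n=1$ are resonant.

**Lemma 1.** *Let $h_1,h_2\in\mu\mathcal M$ and $\varepsilon>0$.*

*(i) If $r\in\nu\mathcal B^m$, the solution of $i\partial_tu+\frac12\Delta u=h_1u+h_2\bar u+r$ with $u(0)=0$ lies in $\mathcal B^{m-\varepsilon}$.*

*(ii) If $r\in\nu\mathcal B_*^m$, the solution of $iD_\nu u=h_1u+h_2\bar u+r$ with $u(0)=0$ lies in $\mathcal B_*^{m-\varepsilon}$.*

*(iii) $\Theta\in\lambda^{-7/2}\mathcal B^0$, and both $W-1$ and $w-1$ lie in $\mathcal B^0$.*

*Proof.* (i) For $l\le|\beta|$, let $n_{l,\beta}=\|\langle x\rangle^l\partial^\beta u\|_2$. The weighted $L^2$ estimate gives
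$$\dot n_{l,\beta}\le Cl\sum_{|\beta'|=|\beta|+1}n_{l-1,\beta'}+C\mu\sum_{\beta'\le\beta}n_{\min(l,|\beta'|),\beta'}+C\nu K^{-m}.$$
Induct on $l$, and for each $l$ on $|\beta|$. Gronwall's inequality gives $n_{l,\beta}\le CK^{-m}\log K$. Time derivatives are then read off the equation, using rule 2.

(ii) Write $u=\lambda^{-3/2}\tilde u(y,t)$. This preserves the $L^2$ norm and turns the equation into an ordinary differential equation at each $y$. On the shell, $\nabla_y=\lambda\nabla_x$ is comparable to $\langle x\rangle\nabla_x$. Gronwall's inequality applies to each $y$-derivative, and time derivatives follow from the equation.

(iii) The claim for $\Theta$ follows from the form of $\Phi$. For $u=W-1$, repeat the induction of (i), starting from the $H^k$ bounds of Section II. The new terms are products of several derivatives of $u$. Put as much of the weight $\langle x\rangle^l$ as is allowed on the first factor. At most $l-1$ powers remain, and the other factors absorb them in $L^\infty$ by the induction hypothesis. The claim for $w$ follows from rule 1. ∎

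Define
$$h_0=3|w|^4-2(1+b)|w|^2+b,\qquad h=3|a|^4+h_0,\qquad \gamma=(2|w|^2-1-b)w^2 .$$
The functions $h$, $\gamma$ and $|a|^2a^2$ lie in $\mu\mathcal M$.

**Lemma 2.** *Let $\Psi$ be $w+ae^{iS}$ plus finitely many terms of class $\mathcal B^{1/8}$. Let $z$ be a term of class $\mathcal B^m$ with $m\ge1/8$. Then, up to finitely many terms of class $\nu\mathcal B^{m+1/8}$,*
$$N(\Psi+z)-N(\Psi)=hz+\big(2|a|^2a^2e^{2iS}+\gamma\big)\bar z .$$

*Proof.* Each monomial on the left contains $z$ or $\bar z$, and at most four other factors. If one, two or three of these come from $a$, rule 2 bounds their product by $K^{-1/4}\nu$. If none comes from $a$ but one has class $\mathcal B^{1/8}$, rule 1 gains $K^{-1/8}$. The remaining monomials have four factors from $a$, or only factors from $w$. They are the ones displayed. ∎

### B. The leading terms

Let $R(\Psi)=i\partial_t\Psi+\frac12\Delta\Psi-N(\Psi)$. For a finite sum $\Psi=\sum u_ne^{inS}$, write $R(\Psi)=\sum r_ne^{inS}$.

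Start from $\Psi=w+ae^{iS}$. By construction,
$$\partial_t\Theta=-3|a|^4,\qquad iD_\nu a=(|a|^4+1-b)a,\qquad w(0)=1 .$$
Expanding $N$ gives
$$\begin{aligned}
r_0&=\tfrac12\big[\Delta(We^{i\Theta})-e^{i\Theta}\Delta W\big]-(6|w|^2-2-2b)|a|^2w,\\
r_1&=\tfrac12\Delta a-(h_0-1+b)a-(6|w|^2-1-b)|a|^2a,\\
r_2&=-(2|a|^2+3|w|^2-1-b)a^2\bar w,\qquad r_3=-a^3\bar w^2,\\
r_{-1}&=-(3|a|^2+2|w|^2-1-b)w^2\bar a,\qquad r_{-2}=-w^3\bar a^2 .
\end{aligned}\tag{7}$$
By Lemma 1(iii), the bracket in $r_0$ lies in $\nu\mathcal B^1$, and $h_0-1+b\in\mathcal B^0$. The rules then give $r_0,r_1\in\nu\mathcal B^{1/4}$. The other $r_n$ lie in $\nu\mathcal B_*^{-1/4}$.

### C. The corrections

We alternate two steps.

**Nonresonant step.** Suppose $n\ne0,1$ and $r_n\in\nu\mathcal B_*^m$ with $m\ge-1/4$. Add $u_ne^{inS}$ to $\Psi$, where
$$u_n=\frac{2r_n}{n(n-1)K^2|y|^2}\in\mathcal B_*^{m+1}.$$
By (6) and Lemma 2, this cancels $r_n$ and creates only terms of class $\nu\mathcal B^{m+1}$. Applied to (7), it puts the whole residual in class $\nu\mathcal B^{1/4}$.

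**Resonant step.** Suppose the residual has class $\nu\mathcal B^m$ with $m\ge1/4$. Add $u_0+u_1e^{iS}$, where $u_0(0)=u_1(0)=0$ and
$$i\partial_tu_0+\tfrac12\Delta u_0=hu_0+\gamma\bar u_0-r_0,\qquad iD_\nu u_1=hu_1+2|a|^2a^2\bar u_1-r_1 .$$
Lemma 1 gives $u_0\in\mathcal B^{m-1/16}$ and $u_1\in\mathcal B_*^{m-1/16}$. By Lemma 2 and rule 3, the new $r_0$ and $r_1$ lie in $\nu\mathcal B^{m+1/16}$. The other $r_n$ lie in $\nu\mathcal B_*^{m-1/16}$, and a nonresonant step removes them.

Each such round raises $m$ by $1/16$. After fourteen rounds the residual has class $\nu\mathcal B^{9/8}$. All the added terms have class $\mathcal B^{1/8}$, as Lemma 2 requires.

Now consider $t=0$, where the resonant corrections vanish. By (7), the first nonresonant step contributes $-2q^4K^{-1}|x|^{-2}e^{2iS}$, plus amplitudes of order $K^{-5/4}$. The later nonresonant steps have class $\mathcal B^{19/16}$. Therefore
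$$\Big\|\Psi(0)-\psi(0)+\frac{2q^4}{K|x|^2}e^{2iS(0)}\Big\|_K\le CK^{-19/16}. \tag{8}$$

### D. The initial layer

The mismatch of order $1/K$ in (8) is not small in $\dot H^1$, the critical norm for (1). It launches a second, faster wave, which we must include. Put
$$\tilde\nu=\frac{2K}{1+2Kt},\qquad \tilde S=\tfrac12\tilde\nu|x|^2 .$$
Then $\tilde S(0)=2S(0)$ and $\dot{\tilde\nu}+\tilde\nu^2=0$. Solve
$$iD_{\tilde\nu}c=hc,\qquad c(0)=\frac{2q^4}{K|x|^2}.$$
The argument of Lemma 1(ii), in the variable $x/(1+2Kt)$, gives $c\in\mathcal B^1_*$. No logarithm is lost, because there is no source.

Up to terms of class $\nu\mathcal B^{9/8}$, adding $ce^{i\tilde S}$ to $\Psi$ changes the residual by
$$-2|a|^2a^2\bar c\,e^{i(2S-\tilde S)}-\gamma\bar c\,e^{-i\tilde S}.$$
For these two phases, $\dot k+k^2$ equals $2(\tilde\nu-\nu)^2$ and $2\tilde\nu^2$ respectively. By (6), we cancel both terms by adding $c_1e^{i(2S-\tilde S)}+c_2e^{-i\tilde S}$, with
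$$c_1=-\frac{2|a|^2a^2\bar c}{(\tilde\nu-\nu)^2|x|^2},\qquad c_2=-\frac{\gamma\bar c}{\tilde\nu^2|x|^2}.$$
Here $\tilde\nu-\nu=K/[\lambda(1+2Kt)]$. On the shell we therefore have $(\tilde\nu-\nu)|x|\simeq K/\lambda$ and $\tilde\nu|x|\simeq K$. Since $|a|^4\le CK\lambda^{-6}$, it follows that $c_1,c_2\in\mathcal B_*^2$. Their other contributions to the residual have class $\nu\mathcal B^2$.

The resulting function $\Psi$ satisfies
$$\|\Psi(0)-\psi(0)\|_K+\int_0^T\|R(\Psi)\|_K\,dt\le CK^{-9/8}\log K, \tag{9}$$
$$\|\Psi-w-ae^{iS}\|_K\le CK^{-1/8},\qquad \|\Psi\|_\infty+K^{-1}\|\nabla\Psi\|_\infty\le C\mu^{1/4}. \tag{10}$$

### E. Stability

The difference $z=\psi-\Psi$ solves $i\partial_tz+\frac12\Delta z=F$, where $F=N(\Psi+z)-N(\Psi)-R(\Psi)$. By (10),
$$\|F\|_K\le C\big(\mu+\|z\|_\infty^4\big)\|z\|_K+\|R(\Psi)\|_K .$$
The free evolution preserves $\|\cdot\|_K$. As long as $\int_0^t\|z\|_\infty^4\le1$, Gronwall's inequality and (9) give
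$$\|z(t)\|_K+\int_0^t\|F\|_K\le CK^{-9/8}\log K .$$
Then (4) yields $\|z\|_{L^4_tL^\infty_x}\le CK^{-1/8}\log K$, which is less than $1/2$ for large $K$. By continuity, these bounds hold up to time $T$. Together with (10), they prove Theorem 1. ∎

## V. Analysis of the bubble

It remains to study $W$, whose initial phase is $-\Phi=-V\sigma I[\varphi^4](x/\sigma)$. Minkowski's inequality gives
$$\|\nabla I[g]\|_2\le\tfrac23\|\nabla g\|_2 . \tag{11}$$

### A. The density after a strong kick

Let $g$ be a real Schwartz function. Choose $s_1>0$ such that the eigenvalues of $s_1\nabla^2I[g]$ have supremum less than one. Then, for $0\le s\le s_1$,
$$Y_s(\xi)=\xi-s\nabla I[g](\xi)$$
is the gradient of a uniformly convex function, hence a diffeomorphism.

**Proposition.** *For every profile $\varphi$, all $V,\sigma\ge1$, $0\le s\le s_1$ and $\chi\in C_c^1(\mathbb R^3)$,*
$$\Big|\sigma^{-3/2}\big\|\chi(\cdot/\sigma)\,W(\sigma s/V)\big\|_2-\|\chi\circ Y_s\|_2\Big|\le C\|\nabla\chi\|_\infty\Big(\frac1V+\|\nabla(\varphi^4-g)\|_2\Big),$$
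*where $C$ depends only on $g$, $s_1$ and $b$.*

The coarse-grained density at $x=\sigma Y_s(\xi)$ is thus close to $1/\det\nabla Y_s(\xi)$. This holds even where the fluid crosses the spinodal region.

*Proof.* Define $v$ by
$$v\big(\sigma Y_s(\xi),\sigma s/V\big)=-V\nabla I[g](\xi).$$
It solves $\partial_tv+v\cdot\nabla v=0$. For $\sigma\ge1$,
$$\|\nabla v\|_\infty\le CV/\sigma,\qquad \|\nabla\cdot v\|_2+\|\Delta\nabla\cdot v\|_2\le CV\sigma^{1/2}.$$
Let $\rho$ and $j$ now refer to $W$. Put $Q=(\nabla-iv)W$ and
$$H=\int\tfrac12|Q|^2+G(\rho)=E(W)-\int j\cdot v+\tfrac12\int\rho|v|^2 .$$
The conservation laws (2) give
$$\dot H=-\int\operatorname{Re}(Q_k\bar Q_l)\,\partial_lv_k-\int p\,\nabla\cdot v+\tfrac14\int(\rho-1)\,\Delta\nabla\cdot v .$$
By (3),
$$\dot H\le C\frac V\sigma H+CV\sigma^{1/2}H^{1/2}\le C\frac V\sigma(H+\sigma^3).$$
Write $e=\|\nabla(\varphi^4-g)\|_2$. By (11), $H(0)\le\frac29V^2\sigma^3e^2$. Hence
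$$\|Q\|_2\le C\sigma^{3/2}(1+Ve)\qquad\text{for }t\le\sigma s_1/V .$$

Let $\vartheta$ solve $\partial_t\vartheta+v\cdot\nabla\vartheta=0$, with $\vartheta=\chi(x/\sigma)$ at time $\sigma s/V$. Then $\vartheta(x,0)=\chi(Y_s(x/\sigma))$ and $|\nabla\vartheta|\le C\|\nabla\chi\|_\infty/\sigma$. Mass conservation gives
$$\frac d{dt}\int\vartheta^2\rho=2\int\vartheta\,\nabla\vartheta\cdot\operatorname{Im}(\bar WQ).$$
Therefore $\big|\frac d{dt}\|\vartheta W\|_2\big|\le\|\nabla\vartheta\|_\infty\|Q\|_2$. Integrating over a time $\sigma s/V$ and using $|W(0)|=1$ completes the proof. ∎

### B. Proof of Theorem 2

In (a) and (b) we first choose a positive radial $g$. We then let $\varphi$ be $g^{1/4}$, cut off smoothly at radii of order $r_0$ and $1/r_0$. In three dimensions this gives $\|\nabla(\varphi^4-g)\|_2=O(r_0^{1/2})$.

The error in the Proposition is then as small as we wish for small $r_0$ and large $V$, uniformly in $\sigma\ge1$. Finally, Theorem 1 transfers the estimate from $W$ to $\psi$ for large $\delta$. So it suffices to study $Y_s$, using
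$$\nabla I[g]=3\int_1^\infty(\nabla g)(\xi/\ell)\,\ell^{-7}d\ell,\qquad \nabla^2I[g]=3\int_1^\infty(\nabla^2g)(\xi/\ell)\,\ell^{-8}d\ell .$$

**(a)** Take $g=e^{-\omega}$ with $\omega=\sqrt{|\xi|^2+\varepsilon^2}$. Since $\omega$ is convex and $|\nabla\omega|\le1$,
$$\nabla^2g=g\,(\nabla\omega\otimes\nabla\omega-\nabla^2\omega)\le\mathrm{Id}.$$
Thus $\nabla^2I[g]\le\frac37\mathrm{Id}$, and $s_1=2$ is allowed.

The map $Y_s$ is radial and increasing. On the sphere $|\xi|=\sqrt\varepsilon$, dominated convergence gives
$$|\nabla I[g]|\to3\int_1^\infty\ell^{-7}d\ell=\tfrac12\qquad(\varepsilon\to0).$$
For small $\varepsilon$, the ball of radius $0.45s$ therefore has its preimage inside $\{|\xi|\le\sqrt\varepsilon\}$.

For $1\le s\le2$, take $0\le\chi\le1$ supported in this ball, equal to one for $|x|\le0.4s$, with uniformly bounded gradient. Then $\|\chi\circ Y_s\|_2^2\le\frac43\pi\varepsilon^{3/2}$. Choosing $\varepsilon$ small in terms of $\eta$ proves (a).

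**(b)** Take $g=\operatorname{sech}^4r$. The eigenvalues of $\nabla^2g$ are $g'/r\le0$ and
$$g''=16\operatorname{sech}^4r-20\operatorname{sech}^6r\le\frac{1024}{675}.$$
Since $\frac32\cdot\frac37\cdot\frac{1024}{675}<1$, the value $s_1=3/2$ is allowed.

At the origin $\nabla^2g=-4\,\mathrm{Id}$. The central density is therefore
$$\frac1{\det\nabla Y_s(0)}=\Big(1+\frac{12s}7\Big)^{-3}\le\Big(\frac7{19}\Big)^3<0.051\qquad\text{for }1\le s\le\tfrac32 .$$
By continuity, the bound $0.051$ holds on a small ball, uniformly in $s$. Take $\chi$ supported in that ball and equal to one on a slightly smaller ball of radius $\theta$. Since $0.051<1/19$, this proves (b).

**(c)** By (11), $E(W)=\frac12\|\nabla\Phi\|_2^2\le\frac29V^2\sigma^3\|\nabla\varphi^4\|_2^2$. By (3), the set $\{|W|^2\le3/4\}$ has volume at most $CE(W)$. Outside this set, $|\psi|^2\le1/2$ forces $|\psi-W|\ge0.15$. By Theorem 1, the measure of such points in $B$ tends to zero. ∎

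## VI. Conclusion

For homologous explosions, nucleation proceeds in two stages, both derived here from (1). The ejecta first cross the liquid and imprint the phase $-\Phi$. The liquid then moves outward by inertia, and the centre empties if $V$ is large.

We have not treated the collapse of the bubble, nor the explosion from rest. In the latter, the cloud has speed of order $\delta^2$ and is strongly nonlinear when it first meets the liquid, so Section IV does not apply. If the imprint picture remains valid there, the kick would be of order $\delta^2(\sigma/r)^6$. This suggests a bubble radius of order $\sigma\delta^{1/3}$, which we state only as a conjecture.

## References

1. C. Josserand, Y. Pomeau and S. Rica, Phys. Rev. Lett. **75**, 3150 (1995).
2. C. Josserand, Phys. Rev. E **60**, 482 (1999); arXiv:cond-mat/9812109.
3. A. Paredes, D. Feijoo and H. Michinel, Phys. Rev. Lett. **112**, 173901 (2014).
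4. M. A. Hoefer et al., Phys. Rev. A **74**, 023623 (2006).
5. F. Bristy et al., *Radial dam breaks in a two-dimensional droplet bearing environment*, arXiv:2609.19508.
6. R. Killip, T. Oh, O. Pocovnicu and M. Vişan, Math. Res. Lett. **19**, 969 (2012); arXiv:1112.1354, Theorem 1.3 and its proof.
7. R. Killip, J. Murphy and M. Vişan, *The initial-value problem for the cubic-quintic NLS with non-vanishing boundary conditions*, arXiv:1702.04413.
8. R. Carles, E. Dumas and C. Sparber, SIAM J. Math. Anal. **42**, 489 (2010).
9. Y. Brenier, Comm. Partial Differential Equations **25**, 737 (2000).
10. F. Lin and P. Zhang, Arch. Ration. Mech. Anal. **179**, 79 (2006).
11. M. Keel and T. Tao, Amer. J. Math. **120**, 955 (1998).
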